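\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\Adm{{\rm Adm}}
\def\Vol{{\rm Vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the expansion of Masur-Veech volumes]{A short proof of the large genus expansion\\ of Masur-Veech volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sauvaget's theorem that the Masur-Veech volumes of strata of abelian differentials have a large genus expansion to all orders. We start from two known exact formulas and use no earlier estimate on volumes. The proof also gives all the coefficients in closed form, and shows that the expansion is a series in the single quantity $2g-2+n$.
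\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strata and their volumes}
A {\em profile} is a non-empty vector $\mu=(k_1,\ldots,k_n)$ of positive integers. Its {\em size} is $|\mu|=k_1+\cdots+k_n$, and its {\em genus} $g$ is given by $|\mu|=2g-2+n$. The profile is {\em admissible} when $g$ is an integer. In that case, let $\cH(\mu)$ be the stratum of holomorphic differentials with $n$ labelled zeros of orders $k_1-1,\ldots,k_n-1$. Let $\Vol(\mu)$ be the Masur-Veech volume of its unit area hypersurface, which is finite by~\cite{Mas,Vee}. We study the {\em reduced volume}
$$
v(\mu)=k_1\cdots k_n\cdot\Vol(\mu),
$$
and we put $v(\mu)=0$ for non-admissible $\mu$. The normalization is that of~\cite{CMSZ}, so that $v(1)=\pi^2/3$ and $v(3)=\pi^4/40$.

\subsection{The large genus expansion}
We keep the conventions of~\cite{Sau21}.
\begin{itemize}
\item $\Adm(r)$ is the set of admissible profiles with no entry smaller than $r$.
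\item $O_r(g^{-r})$ is a function on $\Adm(r)$ whose absolute value is at most $Cg^{-r}$, where $C$ depends only on $r$.
\item $(x)_\ell=x(x-1)\cdots(x-\ell+1)$ is the Pochhammer symbol.
\end{itemize}
In an expansion of order $r$ we leave out the finitely many profiles with $|\mu|\leq r$, for which a denominator vanishes.

\begin{theorem}[Sauvaget~\cite{Sau21}]\label{th:main}
There is a unique family $(c_{k,\ell})_{k,\ell\geq 0}$ of real numbers such that, for every $r\geq 0$,
$$
v(\mu)=\sum_{k+\ell\leq r}\frac{c_{k,\ell}}{g^k\,(|\mu|-1)_\ell}+O_r(g^{-r}).
$$
These numbers lie in $\QQ[\pi^2]$ and are effectively computable.
\end{theorem}

We prove this by writing down the expansion and checking it. Set $a(\mu)=\frac12\,|\mu|!\,v(\mu)$ and
\begin{equation}\label{for:C}
\cC(t)=\sum_{\ell\geq 0}c_\ell\,t^\ell=4\exp\Big(-\sum_{g\geq 1}a(2g-1)\,t^{2g-1}\Big).
\end{equation}
The numbers $a(2g-1)\in\QQ\,\pi^{2g}$ are computed by formula~\eqref{for:min} below.

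\begin{theorem}\label{th:explicit}
For every $r\geq 0$ we have
$$
v(\mu)=\sum_{\ell\leq r}\frac{c_\ell}{(|\mu|-1)_\ell}+O_r(g^{-r}).
$$
\end{theorem}

Hence $c_{0,\ell}=c_\ell$, and $c_{k,\ell}=0$ for all $k>0$. Since $a(1)=\pi^2/6$ and $a(3)=3\pi^4/40$, the expansion begins with
$$
v(\mu)=4-\frac{2\pi^2}{3\,(|\mu|-1)}+\frac{\pi^4}{18\,(|\mu|-1)_2}-\Big(\frac{3\pi^4}{10}+\frac{\pi^6}{324}\Big)\frac{1}{(|\mu|-1)_3}+\cdots
$$
The second order term differs from the one displayed in~\cite{Sau21}; see Remark~\ref{rem:check}.

\subsection{Comments and earlier work}
Eskin and Zorich conjectured that $v(\mu)$ tends to $4$ uniformly~\cite{EskZor}. Full expansions were found for principal strata by Chen, M\"oller and Zagier~\cite{CMZ}, and for minimal strata by Sauvaget~\cite{Sau18}. Aggarwal proved the conjecture for all strata~\cite{Agg20}. Chen, M\"oller, Sauvaget and Zagier gave a second proof, with the first correction term, from their volume recursion~\cite{CMSZ}. See~\cite{CheMul} for a survey, and~\cite{EGGGL,GYZ} for comparable expansions of $\psi$-class intersection numbers.

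The only earlier proof of Theorem~\ref{th:main} that we know is the one in~\cite{Sau21}. It uses the exact formulas~\eqref{for:min} and~\eqref{for:rec} together with three asymptotic results: the main theorem of~\cite{Agg20}, a bound from~\cite{Agg19} on sums of $m$-fold products of volumes, and the expansion of~\cite{Sau18}. It splits the $m$-fold sums into several families that are estimated separately, and then builds the coefficients by inverting a difference operator on rational functions of $g$ and $n$.

Our proof needs only the two exact formulas. There are three simplifications.
\begin{itemize}
\item A logarithmic derivative makes the volume recursion quadratic (Lemma~\ref{lem:quad}), so its $m$-fold sums never have to be estimated.
\item The weights in the quadratic recursion are bounded by values of Euler's Beta function. Under the integral sign, the sum over subsets of zeros factors. One estimate (Lemma~\ref{lem:beta}) then controls the recursion to every order, and also shows that $v$ is bounded.
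\item The coefficients do not have to be constructed. The series~\eqref{for:C} satisfies a first order differential equation, from which the two identities that we need follow in a few lines (Lemma~\ref{lem:formal}).
\end{itemize}

Several ideas are borrowed. Merging zeros until a minimal stratum is reached is the strategy of~\cite{CMSZ}, and the induction on $r$ is that of~\cite{Sau21}. For minimal strata we use the principle that a coefficient in a product of divergent series is governed by the terms with one large index. This goes back to Bender~\cite{Ben} and was applied to volumes in~\cite{CMZ,Sau18}. Expansions in the scale $\Gamma(N-j)$, and exponential factors such as~\eqref{for:C}, are familiar in the theory of factorially divergent series; see Borinsky~\cite{Bor}.

\section{A quadratic volume recursion}

In this section we put the volume recursion in quadratic form and deduce two estimates from it.

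\subsection{Notation}
Concatenation of vectors is written $\mu+\nu$, and $\mu_I=(k_i)_{i\in I}$. Let $\mu$ have length $n\geq 2$. Merging its first two entries gives the profile
$$
\mu^*=(k_1+k_2-1,k_3,\ldots,k_n),
$$
which has the same genus and has size $|\mu|-1$.

A {\em cut} of $\mu$ is a triple $(d_1,d_2,I)$ with $0<d_1<k_1$, $0<d_2<k_2$ and $I\subset\{3,\ldots,n\}$. Its two {\em sides} are the profiles
$$
\lambda=(d_1,d_2)+\mu_I\qquad\text{and}\qquad\nu=(k_1-d_1,k_2-d_2)+\mu_{\{3,\ldots,n\}\setminus I},
$$
and its {\em width} is $w=\min(|\lambda|,|\nu|)$. We always have $|\lambda|+|\nu|=|\mu|$ and $w\geq 2$.

The letter $d$ denotes a profile $(d_1,d_2)$ of length two, and we put $\mu-d=(k_1-d_1,k_2-d_2,k_3,\ldots,k_n)$. Finally, note that $2g-1\leq|\mu|\leq 4g-4$ on $\Adm(2)$.

\subsection{The exact formulas}
Let $\cA(t)=1+\sum_{g\geq 1}a(2g-1)\,t^{2g}$. Apart from the obvious facts that $v$ is non-negative and symmetric in the $k_i$, the following theorem is all that we assume about volumes.

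\begin{theorem}[\cite{Sau18,CMSZ}]\label{th:input}
For every even $N\geq 2$,
\begin{equation}\label{for:min}
[t^N]\,\cA(t)^N=N!\,s_N,\qquad\text{where } s_N=[t^N]\frac{\pi t}{\sin\pi t}.
\end{equation}
For every profile $\mu$ of length $n\geq 2$,
\begin{equation}\label{for:rec}
\frac{a(\mu)}{|\mu|}=\sum_{m\geq 1}\frac1m\sum\ \prod_{j=1}^m a\big((e_j+f_j-1)+\mu_{I_j}\big).
\end{equation}
The inner sum runs over the ordered decompositions $k_1=e_1+\cdots+e_m$ and $k_2=f_1+\cdots+f_m$ into positive integers, and $\{3,\ldots,n\}=I_1\sqcup\cdots\sqcup I_m$ into possibly empty sets.
\end{theorem}

Formula~\eqref{for:min} is \cite[Theorem~1.6]{Sau18} with $t$ replaced by $2\pi t$; the intersection numbers appearing there are identified with volumes in \cite[Theorem~1.1]{CMSZ}. Formula~\eqref{for:rec} is \cite[Theorem~1.2]{CMSZ}, and both of its sides vanish if $\mu$ is not admissible.

By Euler's formula $s_N=2(1-2^{-N}+3^{-N}-\cdots)$, we have $2-2^{1-N}\leq s_N\leq 2$. The left-hand side of~\eqref{for:min} is at least $N\,a(N-1)$, so
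\begin{equation}\label{for:four}
v(2g-1)\leq 4.
\end{equation}

\begin{lemma}\label{lem:quad}
Every profile of length at least two satisfies
\begin{equation}\label{for:quad}
a(\mu)=|\mu|\,a(\mu^*)+\sum_{\text{\rm cuts of }\mu}a(\lambda^*)\,a(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Take commuting variables $x,y,u_3,\ldots,u_n$ with $u_i^2=0$. For $d_1,d_2\geq 1$ and $I\subset\{3,\ldots,n\}$, write $\lambda=(d_1,d_2)+\mu_I$ and $u_I=\prod_{i\in I}u_i$. Consider the formal series
$$
F=\sum_{d_1,d_2,I}a(\lambda^*)\,x^{d_1}y^{d_2}u_I,\qquad G=\sum_{d_1,d_2,I}\frac{a(\lambda)}{|\lambda|}\,x^{d_1}y^{d_2}u_I.
$$
Formula~\eqref{for:rec} says that $G=-\log(1-F)$. The derivation $D=x\partial_x+y\partial_y+\sum_i k_iu_i\partial_{u_i}$ multiplies $x^{d_1}y^{d_2}u_I$ by $|\lambda|$, and it gives $DG=DF+F\cdot DG$. Now take the coefficient of $x^{k_1}y^{k_2}u_3\cdots u_n$.
\end{proof}

If $k_1=1$ there are no cuts, and $v(\mu)=v(\mu^*)$. We recover the fact that an entry equal to $1$ can be deleted from a profile of length at least two without changing $v$.

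Here are the two estimates to be proved in this section.

\begin{proposition}\label{prop:bounded}
The function $v$ is bounded.
\end{proposition}

\begin{proposition}\label{prop:linear}
Fix $r\geq 1$. Uniformly over $\mu\in\Adm(\max(r,2))$ of length at least two and size $N>2r$,
\begin{equation}\label{for:linear}
v(\mu)=v(\mu^*)+\sum_{|d|\leq r}\bigg(\frac{a(d^*)}{(N)_{|d|}}\,v(\mu-d)+\frac{a(d)}{(N)_{|d|+1}}\,v\big((\mu-d)^*\big)\bigg)+O(N^{-r-1}).
\end{equation}
\end{proposition}

\subsection{Estimating the right-hand side of~\eqref{for:quad}}
Let $N=|\mu|$, and recall the Beta integral
$$
B(i,j)=\frac{(i-1)!\,(j-1)!}{(i+j-1)!}=\int_0^1x^iy^j\,\frac{dx}{xy},\qquad y=1-x.
$$
After division by $N!/2$, formula~\eqref{for:quad} becomes
\begin{equation}\label{for:quadv}
v(\mu)=v(\mu^*)+\sum_{\text{cuts}}\frac{|\nu|}{2N}\,B(|\lambda|,|\nu|)\,v(\lambda^*)\,v(\nu).
\end{equation}
In upper bounds we drop the factor $|\nu|/(2N)<1$.

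\begin{lemma}\label{lem:beta}
For each $r\geq 1$ there is a constant $C_r$ such that every $\mu\in\Adm(\max(r,2))$ of length at least two satisfies
$$
\sum_{\text{\rm cuts with }w>r}2^{w/2}\,B(|\lambda|,|\nu|)\leq C_r\,N^{-r-1}.
$$
\end{lemma}

\begin{proof}
Write the sum as an integral over $[0,1]$. Exchanging the two sides of each cut shows that the integrand is symmetric in $x$ and $y$. Since $w\leq|\lambda|$, the sum is therefore at most
$$
4\int_0^{1/2}\sum_{\text{cuts with }|\lambda|>r}(\sqrt2\,x)^{|\lambda|}\,y^{|\nu|}\ \frac{dx}{x}.
$$
Put $(\sqrt2\,x,y)=\rho\cdot(p,q)$ with $\rho>0$ and $p^2+q^2=1$, so that the summand is $\rho^Np^{|\lambda|}q^{|\nu|}$. For $0\leq x\leq 1/2$, the number $\rho^2=1-2x+3x^2$ lies between $2/3$ and $1-x/2$. Thus
$$
\rho^N\leq e^{-Nx/4},\qquad p\leq\sqrt3\,x\leq\sqrt3/2<1,\qquad p^k+q^k\leq 1\quad\text{for }k\geq 2.
$$
We now sum $p^{|\lambda|}q^{|\nu|}$. The cuts with $I=\emptyset$ give at most $\sum_{d_1+d_2>r}p^{d_1+d_2}=O(x^{r+1})$. For each $i\geq 3$, the cuts with $i\in I$ give at most
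$$
\sum_{d_1,d_2\geq 1}p^{d_1+d_2}\cdot p^{k_i}\prod_{j\geq 3,\ j\neq i}(p^{k_j}+q^{k_j})\leq\frac{p^{r+2}}{(1-p)^2}=O(x^{r+2}).
$$
There are fewer than $N$ indices $i$. Up to a factor depending only on $r$, our sum is then at most
\[
\int_0^\infty(x^r+Nx^{r+1})\,e^{-Nx/4}\,dx=O(N^{-r-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
We use Lemma~\ref{lem:beta} with $r=1$, in which case it covers all cuts.

First, $v(\mu)\leq\Lambda^{|\mu|}$ with $\Lambda=4+C_1$, by induction on the size. Indeed, profiles of length one satisfy~\eqref{for:four}, and in longer ones an entry equal to $1$ can be deleted. For the remaining admissible profiles, \eqref{for:quadv} gives $v(\mu)\leq(1+C_1)\Lambda^{|\mu|-1}$, because $|\mu^*|=|\lambda^*|+|\nu|=|\mu|-1$.

Next we show that the exponential rate can be lowered:
\begin{center}
{\em if $L\geq 1$ and $v(\mu)\leq K(\sqrt2\,L)^{|\mu|}$ for all $\mu$, then $v(\mu)/L^{|\mu|}$ is bounded.}
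\end{center}
Starting from a power of $\sqrt2$ larger than $\Lambda$, finitely many applications of this claim prove the proposition.

Suppose that the ratio $v(\mu)/L^{|\mu|}$ is unbounded. Then there are profiles $\mu$ of arbitrarily large size at which its value $M$ exceeds both $8$ and its values at all profiles of smaller size. Such a $\mu$ has length at least two and no entry equal to $1$. So it lies in $\Adm(2)$, and its genus satisfies $g\geq|\mu|/4$.

Apply~\eqref{for:quadv} to $\mu,\mu^*,\mu^{**},\ldots$ until the profile $(2g-1)$ is reached. In each product $v(\lambda^*)v(\nu)$, bound the factor coming from a side of size $w$ by the hypothesis, and the other factor by the choice of $M$. The product is then at most $KM\,2^{w/2}L^{|\mu|}$. Hence~\eqref{for:four} and Lemma~\ref{lem:beta} give
$$
M\leq 4+KM\sum_{N\geq 2g}\frac{C_1}{N^2}.
$$
For large $g$ the right-hand side is at most $4+M/2$, which contradicts $M>8$.
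\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:beta}, the cuts with $w>r$ contribute $O(N^{-r-1})$ to~\eqref{for:quadv}. Any other cut has exactly one side of size at most $r$. This side is too small to contain any of $k_3,\ldots,k_n$, so it is a pair $d$, and the other side is $\mu-d$. Conversely, a pair $d$ with $|d|\leq r$ satisfies $d_i<r\leq k_i$, so it occurs once as $\lambda$ and once as $\nu$. These two terms of~\eqref{for:quad}, divided by $N!/2$, are the ones written in~\eqref{for:linear}.
\end{proof}

\section{Checking the asymptotic expansion by induction}

Define
$$
Q(N)=\sum_{\ell\geq 0}\frac{c_\ell}{(N-1)_\ell}\in\RR[[1/N]],
$$
and let $Q_r(N)$ be the rational function obtained by keeping the terms with $\ell\leq r$. We show that $Q$ solves linearized forms of~\eqref{for:quad} and~\eqref{for:min}. We then compare $v$ with $Q_r$, first on minimal strata and then in general.

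\subsection{Two identities for series of Pochhammer symbols}
In this subsection $N$ is an indeterminate. The coefficient
\begin{equation}\label{for:binom}
[t^{2h}]\,\cA^N=\sum_{i\leq h}\binom Ni\,[t^{2h}](\cA-1)^i
\end{equation}
is a polynomial in $N$ of degree at most $h$. So the term of index $h$ in~\eqref{for:Qmin} below is divisible by $N^{-h}$, and the sum makes sense.

\begin{lemma}\label{lem:formal}
The following identities hold in $\RR[[1/N]]$:
\begin{gather}
Q(N)=Q(N-1)+\sum_{d}\bigg(\frac{a(d^*)}{(N)_{|d|}}\,Q(N-|d|)+\frac{a(d)}{(N)_{|d|+1}}\,Q(N-|d|-1)\bigg),\label{for:Qrec}\\
\sum_{h\geq 0}\frac{[t^{2h}]\,\cA^{N-1}}{(N-1)_{2h}}\,Q(N-1-2h)=4.\label{for:Qmin}
\end{gather}
\end{lemma}

\begin{proof}
We treat $\Gamma(N)=(N-1)!$ as a symbol subject to $\Gamma(N+1)=N\Gamma(N)$. For a formal Laurent series $f=\sum f_jt^j$ with $f_j\in\RR[N]$ and $\deg f_j\leq j/2+O(1)$, set
$$
\langle f\rangle=\sum_jf_j\,\Gamma(N-j)\ \in\ \Gamma(N)\cdot\RR((1/N)),\qquad\nabla f=t^{-1}f+tf',
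$$
where the prime is $\partial/\partial t$. Since $N\,\Gamma(N-j)=\Gamma(N-j+1)+j\,\Gamma(N-j)$, we have
\begin{equation}\label{for:parts}
\langle\nabla f\rangle=N\langle f\rangle.
\end{equation}
By definition $\langle\cC\rangle=\Gamma(N)Q(N)$, so $\langle\nabla\cC\rangle=N!\,Q(N)$. Replacing $N$ by $N-j$ gives
\begin{equation}\label{for:shift}
\langle t^j\,\nabla\cC\rangle=(N-j)!\,Q(N-j).
\end{equation}
Let $\phi=\sum_da(d^*)\,t^{|d|}=\sum_{g\geq 1}(2g-1)\,a(2g-1)\,t^{2g}$. Differentiating~\eqref{for:C} gives $t^2\cC'=-\phi\,\cC$, that is,
\begin{equation}\label{for:ode}
t\,\nabla\cC=(1-\phi)\,\cC=(\cA-t\cA')\,\cC.
\end{equation}

\noindent{\em Proof of~\eqref{for:Qrec}.} Let $\psi=\sum_da(d)\,t^{|d|}$. Summing~\eqref{for:quad} over the profiles of length two gives $\psi=t\phi'+\phi\psi$. By~\eqref{for:ode} we get $t\phi'\,\cC=\psi\,t\,\nabla\cC$, and then
$$
\nabla(t\,\nabla\cC)=(1-\phi)\nabla\cC-t\phi'\,\cC=\nabla\cC-\phi\,\nabla\cC-\psi\,t\,\nabla\cC.
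$$
Apply $\langle\cdot\rangle$, use~\eqref{for:parts} and~\eqref{for:shift}, and divide by $N!$. The result is~\eqref{for:Qrec}.

\smallskip
\noindent{\em Proof of~\eqref{for:Qmin}.} By~\eqref{for:shift}, the left-hand side is $\Psi(N)/\Gamma(N)$, where $\Psi(N)=\langle\cA^{N-1}\,t\,\nabla\cC\rangle$. Using the definition of $\langle\cdot\rangle$, the Leibniz rule, \eqref{for:parts} and~\eqref{for:ode} in turn, we find
\begin{align*}
\Psi(N+1)=\langle\cA^N\nabla\cC\rangle&=\langle\nabla(\cA^N\cC)\rangle-N\langle\cA^{N-1}t\cA'\,\cC\rangle\\
&=N\langle\cA^{N-1}(\cA-t\cA')\,\cC\rangle=N\,\Psi(N).
\end{align*}
So $\Psi(N)/\Gamma(N)$ is a power series in $1/N$ that is invariant under $N\mapsto N+1$. Such a series is constant, since a first non-constant term $cN^{-k}$ would produce the leading term $-kcN^{-k-1}$ in the difference. The constant is $c_0=4$.
\end{proof}

We will use the lemma in truncated form. Replace $Q$ by $Q_r$, and keep only the terms with $|d|\leq r$ in~\eqref{for:Qrec} and with $h\leq r+2$ in~\eqref{for:Qmin}. The identities still hold modulo $N^{-r-1}$. They now involve only rational functions, so they hold numerically up to $O(N^{-r-1})$ as $N\to\infty$.

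\begin{remark}
The following picture is not used in the proof, but it explains the choice of $\cC$. The bracket imitates $\int z^{N-1}e^{-z}f(1/z)\,dz$. With $P=z\cA(1/z)$ we have $e^{-z}\cC(1/z)=4e^{-P}$, and~\eqref{for:Qmin} is a formal version of $\int P^{N-1}e^{-P}\,dP=\Gamma(N)$.
\end{remark}

\subsection{Minimal strata}

\begin{proposition}\label{prop:min}
For every $r\geq 0$ we have $v(2g-1)=Q_r(2g-1)+O(g^{-r})$.
\end{proposition}

\begin{proof}
Put $N=2g$ and $R=r+2$, and assume that $g>2R$. To compute $[t^N]\cA^N$, we choose a monomial $t^{2g_i}$ in each of the $N$ factors, with $g_1+\cdots+g_N=g$. For a given $i$ and $0\leq h<g$, the choices with $g_i=g-h$ contribute
$$
T_h=a(N-1-2h)\cdot[t^{2h}]\,\cA^{N-1}.
$$
Let $h\geq 1$. The ratio $\binom Ni/\binom{2h}i$ increases with $i$ for $i\leq h$. So~\eqref{for:binom} and~\eqref{for:min} give
$$
[t^{2h}]\,\cA^{N-1}\leq[t^{2h}]\,\cA^N\leq\frac{(N)_h}{(2h)_h}\,[t^{2h}]\,\cA^{2h}\leq 2\,h!\,(N)_h.
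$$
Also $a(N-1-2h)\leq 2\,(N-2h)!$ by~\eqref{for:four}. Hence $T_h\leq 4\,N!\big/\binom{N-h}{h}$.

We sort the choices according to the largest $g_i$.
\begin{itemize}
\item Those with $\max g_i\leq R$ contribute at most $\big(1+a(1)+\cdots+a(2R-1)\big)^N=O(N!\,g^{-r})$.
\item Those with $R<\max g_i<g-R$ contribute at most $N\sum_{R<h<g-R}T_h$. In this range $\binom{N-h}{h}\geq\binom{N-h}{R}\geq\binom gR$, so this is also $O(N!\,g^{-r})$.
\item Those with $\max g_i\geq g-R$ contribute exactly $N\sum_{h\leq R}T_h$, because only one $g_i$ can be so large.
\end{itemize}
Dividing~\eqref{for:min} by $N!/2$ and using $s_N=2+O(2^{-N})$, we obtain
\begin{equation}\label{for:vmin}
\sum_{h\leq R}\frac{[t^{2h}]\,\cA^{N-1}}{(N-1)_{2h}}\,v(N-1-2h)=4+O(g^{-r}).
\end{equation}
The coefficient of index $h$ equals $1$ for $h=0$, and is $O(1/g)$ otherwise. Subtracting the truncated form of~\eqref{for:Qmin}, we see that $\epsilon_g=v(2g-1)-Q_r(2g-1)$ satisfies
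$$
\epsilon_g=O\big(g^{-1}(|\epsilon_{g-1}|+\cdots+|\epsilon_{g-R}|)+g^{-r}\big).
$$
By~\eqref{for:four} we have $\epsilon_g=O(1)$. Applying the last relation $r$ times gives $\epsilon_g=O(g^{-r})$.
\end{proof}

\begin{remark}\label{rem:check}
Formula~\eqref{for:vmin} gives a check of the second order term that does not use Lemma~\ref{lem:formal}. For $r=3$ it reads
$$
v(2g-1)+\frac{\pi^2}{12(g-1)}\,v(2g-3)+\frac{\pi^4}{288\,g^2}\,v(2g-5)=4+O(g^{-3}).
$$
So the coefficient of $g^{-2}$ in $v(2g-1)$ is $(\pi^4-24\pi^2)/72$, in agreement with Theorem~\ref{th:explicit}. In the arXiv versions of the earlier papers, \cite[Theorem~1.9]{Sau18} prints this term with the opposite sign, and the display after \cite[Theorem~1.1]{Sau21} leads to $(\pi^4-48\pi^2)/72$. This has no bearing on the statement of Theorem~\ref{th:main}.
\end{remark}

\subsection{General strata}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
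We argue by induction on $r$, the case $r=0$ being Proposition~\ref{prop:bounded}. Let $r\geq 1$ and $\epsilon(\mu)=v(\mu)-Q_r(|\mu|)$. This function is bounded, so we may assume that $g$ is large. For $r=1$ the claim amounts to $v(\mu)=4+O(1/g)$, which is not affected by deleting entries equal to $1$. So in all cases we may assume that $\mu\in\Adm(\max(r,2))$. Then $N=|\mu|$ is comparable to $g$.

Suppose that $\mu$ has length at least two. Subtracting the truncated form of~\eqref{for:Qrec} from~\eqref{for:linear} gives
$$
\epsilon(\mu)-\epsilon(\mu^*)=\sum_{|d|\leq r}\bigg(\frac{a(d^*)}{(N)_{|d|}}\,\epsilon(\mu-d)+\frac{a(d)}{(N)_{|d|+1}}\,\epsilon\big((\mu-d)^*\big)\bigg)+O(N^{-r-1}).
$$
Only pairs $d$ of even size contribute. For such a pair put $r'=r+1-|d|$, so that $1\leq r'<r$. Since $d_1,d_2\leq|d|-1$, the profiles $\mu-d$ and $(\mu-d)^*$ lie in $\Adm(r')$, and their genus is $g-|d|/2$. By the induction hypothesis, and because $Q_r(N)-Q_{r'}(N)=O(N^{-r'-1})$, the value of $\epsilon$ at both of them is $O(N^{-r'})$. As $|d|+r'=r+1$, we conclude that
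$$
\epsilon(\mu)-\epsilon(\mu^*)=O(|\mu|^{-r-1}).
$$
Merging preserves the genus and the set $\Adm(\max(r,2))$, and it lowers the size by one. We sum the last estimate along $\mu,\mu^*,\mu^{**},\ldots,(2g-1)$ and use Proposition~\ref{prop:min}:
\[
\epsilon(\mu)=\epsilon(2g-1)+O\Big(\sum_{j\geq 2g}j^{-r-1}\Big)=O(g^{-r}).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Theorem~\ref{th:explicit} gives existence, with $c_{0,\ell}=c_\ell$ and $c_{k,\ell}=0$ for $k>0$. Formula~\eqref{for:min} expresses $2g\,a(2g-1)$ as $(2g)!\,s_{2g}\in\QQ\,\pi^{2g}$ minus an integer polynomial in $a(1),\ldots,a(2g-3)$. Together with~\eqref{for:C}, it computes the $c_\ell$ and shows that they lie in $\QQ[\pi^2]$.

For uniqueness, suppose that the difference $(\delta_{k,\ell})$ of two solutions is non-zero. Let $s$ be the least value of $k+\ell$ with $\delta_{k,\ell}\neq 0$. Fix $m\geq s+2$, and let $\mu=(m,\ldots,m)$ have even length tending to infinity, so that $g/|\mu|\to(m-1)/(2m)$. We subtract the two expansions of order $s+1$, multiply by $g^s$ and pass to the limit. This gives
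$$
\sum_{\ell=0}^s\delta_{s-\ell,\ell}\Big(\frac{m-1}{2m}\Big)^\ell=0\qquad\text{for all }m\geq s+2.
$$
A non-zero polynomial cannot have infinitely many roots, so we have a contradiction.
\end{proof}

\end{document}
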